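\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\sLap}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\thr}{\varsigma}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\Exp}{Exp}

\title[Lower regularity bounds for sub-Laplacians]{Multiplier and wave estimates for sub-Laplacians: an elementary proof of the Euclidean lower bounds}
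\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sLap$ be a sub-Laplacian on an $n$-dimensional manifold, bracket-generating at one point at least. Martini, M\"uller and Nicolussi Golo proved that $L^p$ estimates of Mihlin--H\"ormander and Miyachi--Peral type for $\sLap$ require at least as much regularity as they do on $\R^n$. We give a short, self-contained proof of their theorem in its full generality. The bracket-generating condition is used once, in an application of the constant rank theorem to a solution of the eikonal equation. Both lower bounds then follow from a single dispersive estimate for the Schr\"odinger group.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth manifold $M$ of dimension $n\geq 1$ with a smooth positive measure $\mu$, and a smooth function $H$ on $T^*M$ whose restriction to every fibre is a nonnegative quadratic form. The associated \emph{sub-Laplacian} is given, in coordinates in which $H(x,\xi)=\sum_{j,k}H^{jk}(x)\xi_j\xi_k$ with $H^{jk}=H^{kj}$ and $\dd\mu=\gamma\,\dd x$, by
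\begin{equation}\label{eq:L}
\sLap f=-\gamma^{-1}\sum_{j,k}\de_j(\gamma H^{jk}\de_k f).
\end{equation}
This operator is symmetric on $C_c^\infty(M)\subset L^2(M)=L^2(M,\mu)$. We choose any self-adjoint extension, denote it again by $\sLap$, and define $m(\sLap)$ by the spectral theorem. Functions $m$ on $[0,\infty)$ are understood to vanish on the negative half-line.

The regularity of a multiplier $m$ is measured by the norms
\[
\|m\|_{L^q_{\alpha,\sloc}}=\sup_{r\geq0}\|\rho\,m(r\cdot)\|_{L^q_\alpha(\R)},
\]
where $0\neq\rho\in C_c^\infty((0,\infty))$ is a fixed real cutoff and $L^q_\alpha(\R)$ is the Sobolev space of order $\alpha$. The \emph{Mihlin--H\"ormander threshold} $\thr(\sLap)$ is the infimum of those $\alpha\geq 0$ for which, for each $p\in(1,\infty)$, one has $\|m(\sLap)\|_{p\to p}\lesssim\|m\|_{L^2_{\alpha,\sloc}}$ for all bounded Borel $m$.

For the Laplacian on $\R^n$ the threshold is $n/2$, and the critical orders on $L^p$ are $n|1/p-1/2|$ for the multiplier theorem and $(n-1)|1/p-1/2|$ for the wave propagator \cite{Hor,Miy,Per}. These values are lower bounds for all elliptic $\sLap$, by transplantation \cite{KST}. Without ellipticity, freezing the coefficients only detects the rank of $H$. On a Carnot group of homogeneous dimension $Q$ one has $\thr(\sLap)\leq Q/2$ \cite{Chr,MaMe}, but the true value is $n/2$ on Heisenberg groups \cite{Heb,MuSt} and, according to the recent preprint \cite{HY}, on the Engel group. The inequality $\thr(\sLap)\geq n/2$ was obtained for all $2$-step groups in \cite{MM}, and in general by Martini, M\"uller and Nicolussi Golo \cite{MMN}.

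To state their result, call a smooth vector field $v$ \emph{horizontal} if $\xi(v|_x)=0$ whenever $H(x,\xi)=0$. Let $\cH^{(1)}$ be the space of such fields, set $\cH^{(k+1)}=\cH^{(k)}+[\cH^{(1)},\cH^{(k)}]$, and write $\cH^{(k)}_x=\{v|_x: v\in\cH^{(k)}\}$. One says that $H$ is \emph{bracket-generating} at $x$ if $\cH^{(k)}_x=T_xM$ for some $k$.

\begin{theorem}[{\cite[Theorem 1.1]{MMN}}]\label{thm:main}
Suppose that $H$ is bracket-generating at some point of $M$. Let $p\in[1,\infty]$ and $\alpha\geq0$.
\begin{enumerate}[label=(\roman*)]
\item\label{en:MH} Assume that, for all bounded Borel functions $m:[0,\infty)\to\C$,
\begin{equation}\label{eq:MH}
\|m(\sLap)\|_{p\to p}\lesssim\|m\|_{L^\infty_{\alpha,\sloc}}.
\end{equation}
Then $\alpha\geq n|1/p-1/2|$. The same is true with $L^2_{\alpha,\sloc}$ in place of $L^\infty_{\alpha,\sloc}$, and hence $\thr(\sLap)\geq n/2$.
\item\label{en:MP} Assume that there are a nonzero $\chi\in C_c^\infty((0,\infty))$ and $\epsilon,R>0$ such that
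\begin{equation}\label{eq:MP}
\|\chi(t\sqrt{\sLap}/\lambda)\cos(t\sqrt{\sLap})\|_{p\to p}\lesssim\lambda^\alpha
\qquad(0<t\leq\epsilon,\ \lambda\geq R).
\end{equation}
Then $\alpha\geq(n-1)|1/p-1/2|$.
\end{enumerate}
\end{theorem}

The proof in \cite{MMN}, which is the only one we know of, has four main components. Nilpotent approximation and a transplantation theorem \cite{Mar} reduce the problem to Carnot groups. There, a microlocal piece of the wave propagator is represented by Fourier integral operators, with the help of a pseudodifferential square root, finite propagation speed and subellipticity. The Hessian of the phase is shown to have maximal rank by means of Agrachev's theorem on the sub-Riemannian exponential map \cite{Agr} and analyticity. Finally, two separate stationary phase expansions give pointwise lower bounds.

The argument below takes place in one coordinate chart of $M$, and needs only calculus, ordinary differential equations, basic Fourier analysis and the spectral theorem. It rests on three observations.

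First, it pays to work with the Schr\"odinger group $e^{-i\tau h\sLap}$, where $h>0$ is small. Since $H$ is quadratic in $\xi$, the corresponding phase $w(\tau,x,\xi)$ satisfies
\begin{equation}\label{eq:key}
w=\xi\cdot\de_\xi w+\tau H(\de_\xi w,\xi).
\end{equation}
Where the map $\xi\mapsto\de_\xi w$ has constant rank, $w$ is affine along the directions normal to its image. By \eqref{eq:key}, $H$ vanishes in these directions. So the image is tangent to all horizontal vector fields, and must have dimension $n$. This is all the geometry that we need.

Second, $L^2$ control of the error in an approximate solution is sufficient. Duhamel's formula gives such control for every self-adjoint extension, so there is no reason to pass to a model operator.

Third, only \emph{upper} bounds for oscillatory integrals are required, because a function that keeps its $L^2$ norm while becoming uniformly small must grow in $L^p$ for $p<2$. Upper bounds, unlike lower bounds, pass from the Schr\"odinger group to the wave propagator by the triangle inequality. The cost is a factor $h^{-1/2}$, which turns $n$ into $n-1$.

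Several ideas used here are due to others. From \cite{MMN} we take the use of test functions concentrated at a Euclidean scale in the region $H\neq0$ (the use of this region is credited there to M.~Christ), the choice of Schr\"odinger-type multipliers for part \ref{en:MH}, and the insight that the bracket-generating condition should act through the rank of a Hessian. The approximate solutions are the classical ones of geometric optics \cite{Lax}; they were used to prove semiclassical dispersive estimates on Riemannian manifolds in \cite{BGT}. Subordination of the wave propagator to the Schr\"odinger group appears, for instance, in \cite{MuSe}. The flatness of the fibres of a gradient map of constant rank is a classical fact \cite{HN}, and showing that an image of maximal rank is tangent to a family of vector fields is a familiar way to prove Chow's theorem \cite{Kre}. Generic nondegeneracy of the exponential map is itself not new; see \cite{Ham,Agr,ABR}. The proof in \cite{Agr} also involves a maximal rank and affine spaces of covectors, but it works with the endpoint map and length minimisers, which play no role here.

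\subsection*{Structure of the paper}
Section \ref{sec:eikonal} constructs the phase and proves its nondegeneracy. Section \ref{sec:schr} contains the dispersive estimate, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\subsection*{Notation}
We set $\R^+=(0,\infty)$. Norms $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$, linear in its first argument, refer to $\mu$. The norm $\|S\|_{p\to p}\in[0,\infty]$ of an $L^2$-bounded operator is computed on $L^2\cap L^p$, and $p'$ is the exponent conjugate to $p$. Estimates involving $h$ are asserted for all sufficiently small $h>0$. The constants implicit in $\lesssim$ may depend on any fixed choice, but never on $h$.

\section{Eikonal equation}\label{sec:eikonal}

Finitely many vector fields that span the tangent space at a point also do so nearby. We can therefore fix a coordinate domain $U\subset M$, identified with an open subset of $\R^n$, at every point of which $H$ is bracket-generating. In particular $H$ does not vanish identically on $U\times\R^n$, and by homogeneity it takes values in $(0,1)$ somewhere on this set.

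\subsection{Construction of the phase function}
Let $(X,\Xi)(\tau,y,\xi)$ be the solution in $U\times\R^n$ of Hamilton's equations
\[
\dot X=\de_\xi H(X,\Xi),\qquad \dot\Xi=-\de_xH(X,\Xi),\qquad (X,\Xi)|_{\tau=0}=(y,\xi).
\]
By the inverse function theorem, there are $T>0$ and a nonempty open set $W\subset U\times\R^n$, with $0<H<1$ on $W$, such that
\[
\kappa(\tau,y,\xi)=(\tau,X(\tau,y,\xi),\xi)
\]
is a diffeomorphism of $(-T,T)\times W$ onto an open set $\Omega\subset(-T,T)\times U\times\R^n$. Write its inverse as $(\tau,x,\xi)\mapsto(\tau,Y(\tau,x,\xi),\xi)$, and define $w:\Omega\to\R$ by
\begin{equation}\label{eq:w}
w=Y\cdot\xi+\tau H(Y,\xi).
\end{equation}
The next lemma is the usual computation of Hamilton--Jacobi theory.

\begin{lemma}\label{lem:eikonal}
We have $w(0,x,\xi)=x\cdot\xi$ and
\[
\de_\xi w=Y,\qquad (\de_xw)\circ\kappa=\Xi,\qquad \de_\tau w+H(x,\de_xw)=0.
\]
\end{lemma}
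\begin{proof}
The first claim holds because $Y(0,x,\xi)=x$. Put $H_0=H(y,\xi)$. Conservation of energy and Euler's identity give $H(X,\Xi)=H_0$ and $\Xi\cdot\dot X=2H_0$. If $\de$ is the derivative with respect to one of the variables $y_j,\xi_j$, then
\[
\de_\tau(\Xi\cdot\de X)=\de(\Xi\cdot\dot X)-(\dot X\cdot\de\Xi-\dot\Xi\cdot\de X)=2\,\de H_0-\de H_0=\de H_0 .
\]
Integrating in $\tau$, we obtain the identity $\Xi\cdot\dd X=\xi\cdot\dd y+\tau\,\dd H_0+2H_0\,\dd\tau$ between $1$-forms on $(-T,T)\times W$. Consequently
\[
\dd(w\circ\kappa)=\dd(y\cdot\xi+\tau H_0)=-H_0\,\dd\tau+\Xi\cdot\dd X+y\cdot\dd\xi,
\]
and the derivatives of $w$ can be read off from the right-hand side.
\end{proof}

\subsection{The Hessian of the phase function}
We now use the bracket-generating condition.

\begin{lemma}\label{lem:hessian}
For every $\tau\in(0,T)$, the matrix $\de_\xi^2w$ is invertible at some point $(\tau,x,\xi)\in\Omega$.
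\end{lemma}
\begin{proof}
Fix $x$ so that the open set $\{\xi:(\tau,x,\xi)\in\Omega\}$ is nonempty, and regard $w$ and $Y=\de_\xi w$ as functions of $\xi$ alone. Let $r$ be the largest rank of $\de_\xi Y=\de_\xi^2w$. It is attained on an open set. By the constant rank theorem, $Y$ restricts to a submersion of some nonempty open set $V$ onto an $r$-dimensional submanifold $N\subset U$.

Let $y\in N$, and let $\nu\in\R^n$ be orthogonal to $T_yN$. The fibre $Z=V\cap Y^{-1}(y)$ is a submanifold of $V$. Since $\de_\xi Y$ is symmetric, at every $\xi\in Z$ we have
\[
T_\xi Z=\ker\de_\xi Y(\xi)=(\operatorname{im}\de_\xi Y(\xi))^\perp=(T_yN)^\perp .
\]
Thus the constant vector field $\nu$ is tangent to $Z$. Fix $\xi\in Z$. For all small $s\in\R$ we then have $\de_\xi w(\xi+s\nu)=Y(\xi+s\nu)=y$, so $w(\xi+s\nu)$ is an affine function of $s$. On the other hand, by \eqref{eq:w},
\[
w(\xi+s\nu)=y\cdot(\xi+s\nu)+\tau H(y,\xi+s\nu).
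\]
The coefficient of $s^2$ here is $\tau H(y,\nu)$, whence $H(y,\nu)=0$.

It follows that $\nu\cdot v|_y=0$ for each horizontal vector field $v$. As $y$ and $\nu$ were arbitrary, all horizontal vector fields are tangent to $N$, and so are their iterated brackets. Therefore $\cH_y^{(k)}\subset T_yN$ for all $y\in N$ and all $k$, which forces $r=n$.
\end{proof}

\begin{remark}
If $\Exp_x$ denotes the projection to $M$ of the time-one Hamiltonian flow on $T_x^*M$, then $Y=\Exp_x(-\tau\,\de_xw)$. So Lemma \ref{lem:hessian} produces regular points of the exponential map. In \cite{MMN} the implication runs in the opposite direction.
\end{remark}

\section{Dispersion for the Schr\"odinger propagator}\label{sec:schr}

\subsection{An oscillatory integral estimate}
From the method of stationary phase we need only the following well-known bound, whose standard proof we recall.

\begin{lemma}\label{lem:osc}
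Let $O\subset\R^\ell\times\R^n$ be open and $a\in C_c^\infty(O)$. If $\phi\in C^\infty(O)$ is real-valued and $\de_\xi^2\phi(z,\xi)$ is invertible for all $(z,\xi)\in O$, then
\[
\sup_z\Big|\int e^{i\phi(z,\xi)/h}a(z,\xi)\,\dd\xi\Big|\lesssim h^{n/2}.
\]
\end{lemma}
\begin{proof}
By a partition of unity, we may suppose that $a$ is supported in a closed ball $B\subset O$ so small that $|\de_\xi\phi(z,\xi+\zeta)-\de_\xi\phi(z,\xi)|\gtrsim|\zeta|$ whenever $(z,\xi)$ and $(z,\xi+\zeta)$ lie in $B$. The squared modulus of the integral equals
\[
\iint e^{i|\zeta|\phi_\zeta(z,\xi)/h}\,a(z,\xi+\zeta)\,\overline{a(z,\xi)}\,\dd\xi\,\dd\zeta,
\qquad \phi_\zeta(z,\xi)=\frac{\phi(z,\xi+\zeta)-\phi(z,\xi)}{|\zeta|}.
\]
On the support of the integrand, $|\de_\xi\phi_\zeta|\gtrsim1$ and each $\xi$-derivative of $\phi_\zeta$ is bounded, uniformly in $z$ and $\zeta\neq0$. Integration by parts shows that the integral in $\xi$ is $O((1+|\zeta|/h)^{-n-1})$, and integration in $\zeta$ gives $O(h^n)$.
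\end{proof}

\subsection{Evolution of concentrated data}
We construct functions of height about $1$ and width about $h$, whose height drops to $O(h^{n/2})$ under the Schr\"odinger flow, up to an error that is negligible in $L^2$.

\begin{proposition}\label{prp:dispersion}
For every $\tau_0\in(0,T)$ there are a number $E\in(0,1)$ and a compact interval $I\subset(0,T)$, with $\tau_0$ in its interior, having the following property. For each $\beta\in C_c^\infty(\R^+)$ with $\beta(E)\neq0$, there are functions $f_h\in C_c^\infty(M)$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{en:size} $\|f_h\|_p\lesssim h^{n/p}$ for all $p\in[1,\infty]$, and $\|\beta(h^2\sLap)f_h\|_2\gtrsim h^{n/2}$;
\item\label{en:disp} $e^{-i\tau h\sLap}f_h=u_h(\tau)+r_h(\tau)$ for $\tau\in I$, where $u_h,r_h\in C(I;L^2(M))$ and
\[
\sup_{\tau\in I}\|u_h(\tau)\|_\infty\lesssim h^{n/2},\qquad \sup_{\tau\in I}\|r_h(\tau)\|_2\lesssim h^{n+1}.
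\]
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:hessian} and continuity, $\de_\xi^2w$ is invertible on a set $O=\kappa(I_0\times W_0)$, where $I_0\subset(0,T)$ is an open interval containing $\tau_0$, and $W_0\subset W$ is open and nonempty. Take a compact interval $I\subset I_0$ with $\tau_0$ in its interior, pick $(y_0,\xi_0)\in W_0$, and set $E=H(y_0,\xi_0)$.

Given $\beta$, choose $\delta>0$ so that $\beta$ has no zeros in $[E-3\delta,E+3\delta]$. Choose $\psi,g\in C_c^\infty(\R^n)$ with $\psi(y_0)=g(\xi_0)=1$, such that $\Sigma=\spt\psi\times\spt g$ is contained in $W_0$ and $|H(y_0,\cdot)-E|\leq\delta$ on $\spt g$. Define
\[
f_h(x)=\psi(x)\,G\Big(\frac{x-y_0}{h}\Big),\qquad G(z)=\int e^{iz\cdot\xi}g(\xi)\,\dd\xi .
\]

We first prove \ref{en:size}. Since $G$ is a Schwartz function, $\|f_h\|_p\lesssim h^{n/p}$. By \eqref{eq:L}, as $h\to0$,
\[
f_h(y_0+hz)\to G(z),\qquad (h^2\sLap f_h)(y_0+hz)\to\int e^{iz\cdot\xi}H(y_0,\xi)g(\xi)\,\dd\xi,
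\]
pointwise and with a rapidly decreasing majorant in $z$. Dominated convergence and Plancherel's theorem give, with $c_0=(2\pi)^n\gamma(y_0)$,
\[
h^{-n}\|f_h\|_2^2\to c_0\int|g|^2,\qquad
h^{-n}\|(h^2\sLap-E)f_h\|_2^2\to c_0\int|H(y_0,\cdot)-E|^2|g|^2 .
\]
So $\|f_h\|_2\gtrsim h^{n/2}$ and $\|(h^2\sLap-E)f_h\|_2\leq2\delta\|f_h\|_2$ for small $h$. By Chebyshev's inequality, the spectral measure of $h^2\sLap$ associated with $f_h$ gives mass at least $\frac59\|f_h\|_2^2$ to $[E-3\delta,E+3\delta]$. As $|\beta|$ is bounded below there, \ref{en:size} follows.

For \ref{en:disp}, put $\phi=w-y_0\cdot\xi$. For any $a\in C^\infty(\Omega)$, the Leibniz rule gives
\begin{equation}\label{eq:conj}
(\de_\tau+ih\sLap)(e^{i\phi/h}a)
=e^{i\phi/h}\Big[\frac ih\big(\de_\tau w+H(x,\de_xw)\big)a+\cT a+ih\sLap a\Big],
\end{equation}
where $\sLap$ acts in the variable $x$ and
\[
\cT a=\de_\tau a+(\de_\xi H)(x,\de_xw)\cdot\de_xa-(\sLap w)\,a .
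\]
By Lemma \ref{lem:eikonal}, the first term in the square brackets vanishes, and
\[
(\cT a)\circ\kappa=\de_\tau(a\circ\kappa)-((\sLap w)\circ\kappa)\,(a\circ\kappa).
\]
Hence the transport equations
\[
\cT a_0=0,\quad a_0|_{\tau=0}=\psi\otimes g;\qquad
\cT a_j=-i\sLap a_{j-1},\quad a_j|_{\tau=0}=0\quad(1\leq j\leq n)
\]
are linear ordinary differential equations in $\tau$ for the functions $a_j\circ\kappa$, with parameters $(y,\xi)\in W$. They have smooth solutions, which by induction on $j$ are supported in $\kappa((-T,T)\times\Sigma)$. This set is closed in $(-T,T)\times M\times\R^n$, and its part over a compact set of times is compact. We may thus extend each $e^{i\phi/h}a_j$ smoothly by zero, and define
\[
u_h(\tau)(x)=\sum_{j=0}^nh^j\int e^{i\phi(\tau,x,\xi)/h}a_j(\tau,x,\xi)\,\dd\xi .
\]
After multiplication by a cutoff in $\tau$ that is supported in $I_0$ and equals $1$ on $I$, the $a_j$ belong to $C_c^\infty(O)$. So Lemma \ref{lem:osc} gives $\|u_h(\tau)\|_\infty\lesssim h^{n/2}$, uniformly for $\tau\in I$.

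Moreover $u_h(0)=f_h$, and the sum obtained from \eqref{eq:conj} telescopes:
\[
(\de_\tau+ih\sLap)u_h=ih^{n+1}\int e^{i\phi/h}\,\sLap a_n\,\dd\xi .
\]
For $0\leq\tau\leq\max I$, the right-hand side is uniformly $O(h^{n+1})$ and is supported in a fixed compact subset of $M$. The function $\tau\mapsto u_h(\tau)$ is of class $C^1$ in $L^2(M)$, and its values lie in $C_c^\infty(M)$, hence in the domain of $\sLap$. Therefore
\[
\|e^{i\tau h\sLap}u_h(\tau)-f_h\|_2
=\Big\|\int_0^\tau e^{ish\sLap}(\de_s+ih\sLap)u_h(s)\,\dd s\Big\|_2\lesssim h^{n+1}
\]
uniformly for $\tau\in I$. By unitarity, this is the required bound for $r_h(\tau)=e^{-i\tau h\sLap}f_h-u_h(\tau)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}
Since $m(\sLap)^*=\overline m(\sLap)$, each hypothesis in Theorem \ref{thm:main} for an exponent $p$ implies the same hypothesis for $p'$, with $\overline\chi$ in place of $\chi$ in part \ref{en:MP}. From now on we assume that $p\in[1,2]$.

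The following consequence of H\"older's inequality converts dispersion into a lower bound for an operator norm.

\begin{lemma}\label{lem:holder}
Let $d\geq0$. Suppose that the operators $S_h$ are uniformly bounded on $L^2(M)$, and that
\[
\|f_h\|_p\lesssim h^{n/p},\qquad\|f_h\|_2+\|v_h\|_2\lesssim h^{n/2},\qquad|\langle S_hf_h,v_h\rangle|\gtrsim h^n .
\]
If $v_h=v_h'+v_h''$, with $\|v_h'\|_\infty\lesssim h^{d/2}$ and $\|v_h''\|_2=o(h^{n/2})$, then
\[
\|S_h\|_{p\to p}\gtrsim h^{-d(1/p-1/2)}.
\]
\end{lemma}
\begin{proof}
We have $\langle S_hf_h,v_h''\rangle=o(h^n)$ and $\|v_h'\|_2\lesssim h^{n/2}$. Hence
\[
\|v_h'\|_{p'}\leq\|v_h'\|_2^{2/p'}\|v_h'\|_\infty^{2/p-1}\lesssim h^{n/p'+d(1/p-1/2)}
\]
and
\[
h^n\lesssim|\langle S_hf_h,v_h'\rangle|\leq\|S_h\|_{p\to p}\|f_h\|_p\|v_h'\|_{p'}\lesssim\|S_h\|_{p\to p}\,h^{n+d(1/p-1/2)}.\qedhere
\]
\end{proof}

\subsection{Mihlin--H\"ormander estimates}

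\begin{proof}[Proof of Theorem \ref{thm:main}\ref{en:MH}]
Apply Proposition \ref{prp:dispersion} with any $\tau_0\in(0,T)$ and any real-valued $\beta\in C_c^\infty(\R^+)$ such that $\beta(E)\neq0$. Set
\[
m_h(s)=\beta(h^2s)^2e^{-i\tau_0hs},\qquad v_h=e^{-i\tau_0h\sLap}f_h=u_h(\tau_0)+r_h(\tau_0).
\]
Then $\langle m_h(\sLap)f_h,v_h\rangle=\|\beta(h^2\sLap)f_h\|_2^2\gtrsim h^n$, and Lemma \ref{lem:holder} with $d=n$ yields
\begin{equation}\label{eq:lowerMH}
\|m_h(\sLap)\|_{p\to p}\gtrsim h^{-n(1/p-1/2)}.
\end{equation}
The function $\rho(s)\,m_h(h^{-2}rs)=\rho(s)\beta(rs)^2e^{-i\tau_0rs/h}$ is identically zero unless $r$ lies in a fixed compact subset of $\R^+$. So its $k$th derivative in $s$ is $O(h^{-k})$ for each $k$, uniformly in $r$. By interpolation, $\|m_h\|_{L^q_{\alpha,\sloc}}\lesssim h^{-\alpha}$ for $q=2$ and $q=\infty$. Comparing this with \eqref{eq:lowerMH} as $h\to0$, we see that \eqref{eq:MH}, with either norm on the right, implies $\alpha\geq n(1/p-1/2)$. Letting $p\to1$ in the case $q=2$ gives $\thr(\sLap)\geq n/2$.
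\end{proof}

\subsection{Miyachi--Peral estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{en:MP}]
Fix $0<\tau_0<\min\{T,\epsilon/2\}$, and let $E$ and $I$ be given by Proposition \ref{prp:dispersion}. Since $E<1$, we have $2\tau_0\sqrt E<\epsilon$. By continuity, there are a compact interval $J\subset(0,\epsilon)$ with $2\tau_0\sqrt E$ in its interior, and a real-valued $\eta\in C_c^\infty(\R^+)$ with $\eta(E)=1$, such that
\begin{equation}\label{eq:window}
\frac{t}{2\sqrt s}\ \text{ is interior to $I$ for all $t\in J$ and $s\in\spt\eta$.}
\end{equation}
Choose $c>0$ with $\chi(c\sqrt E)\neq0$, and let $f_h$ be the functions that Proposition \ref{prp:dispersion} associates with $\beta(s)=\eta(s)\chi(c\sqrt s)$. Let $\sigma_h$ be the spectral measure of $h^2\sLap$ associated with $f_h$.

The mean of $\cos^2(t\sqrt s/h)$ over $t\in J$ is $1/2+O(h)$, uniformly for $s\in\spt\eta$. Hence, for each small $h$, there is $t_h\in J$ such that
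\begin{equation}\label{eq:mean}
\int|\beta(s)|^2\cos^2(t_h\sqrt s/h)\,\dd\sigma_h(s)\geq\frac14\|\beta(h^2\sLap)f_h\|_2^2\gtrsim h^n .
\end{equation}
Put $F_h(s)=\eta(s)\beta(s)e^{-it_h\sqrt s/h}$ and
\[
S_h=\chi(ch\sqrt{\sLap})\cos(t_h\sqrt{\sLap}),\qquad v_h=F_h(h^2\sLap)f_h .
\]
Then $\|v_h\|_2\lesssim h^{n/2}$, and the real part of $\langle S_hf_h,v_h\rangle$ is the left-hand side of \eqref{eq:mean}.

To decompose $v_h$, we use Fourier inversion:
\[
v_h=\int_\R K_h(\tau)\,e^{-i\tau h\sLap}f_h\,\dd\tau,\qquad
K_h(\tau)=\frac1{2\pi h}\int\eta(s)\beta(s)\,e^{i(\tau s-t_h\sqrt s)/h}\,\dd s .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int_I|K_h|\lesssim\|K_h\|_{L^2(\R)}=(2\pi h)^{-1/2}\|\eta\beta\|_{L^2(\R)}\lesssim h^{-1/2}.
\]
If $\tau\notin I$ and $s\in\spt\eta$, then by \eqref{eq:window} the $s$-derivative $\tau-t_h/(2\sqrt s)$ of the phase has modulus $\gtrsim1+|\tau|$, while the higher derivatives are uniformly bounded. Two integrations by parts give $|K_h(\tau)|\lesssim h(1+|\tau|)^{-2}$ for these $\tau$. Thus $v_h=v_h'+v_h''$, where
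\[
v_h'=\int_IK_h(\tau)u_h(\tau)\,\dd\tau,\qquad
v_h''=\int_IK_h(\tau)r_h(\tau)\,\dd\tau+\int_{\R\setminus I}K_h(\tau)e^{-i\tau h\sLap}f_h\,\dd\tau,
\]
and Proposition \ref{prp:dispersion} shows that
\[
\|v_h'\|_\infty\lesssim h^{(n-1)/2},\qquad\|v_h''\|_2\lesssim h^{n+1/2}+h^{n/2+1}=o(h^{n/2}).
\]
We now apply Lemma \ref{lem:holder} with $d=n-1$, and the hypothesis \eqref{eq:MP} with $t=t_h$ and $\lambda=t_h/(ch)$, which exceeds $R$ for small $h$. The result is
\[
h^{-(n-1)(1/p-1/2)}\lesssim\|S_h\|_{p\to p}\lesssim h^{-\alpha}.
\]
Letting $h\to0$, we conclude that $\alpha\geq(n-1)(1/p-1/2)$.
\end{proof}

\begin{remark}
The proof also gives information when the bracket-generating condition fails. If $\dim\cH^{(k)}_o=d\geq1$ for some $o\in M$ and some $k$, then all the conclusions of Theorem \ref{thm:main} hold with $d$ in place of $n$. Indeed, choose $U$ so that $\dim\cH_y^{(k)}\geq d$ for $y\in U$. The proof of Lemma \ref{lem:hessian} gives a point where $\de_\xi^2w$ has rank $r\geq d$. Being symmetric, this matrix has a nonzero principal minor of order $r$. Lemma \ref{lem:osc}, applied in the corresponding $r$ variables with the others as parameters, gives Proposition \ref{prp:dispersion} with the bound $\|u_h(\tau)\|_\infty\lesssim h^{d/2}$. Lemma \ref{lem:holder} then applies with $d$ and $d-1$ in the two proofs above.
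\end{remark}

\begin{thebibliography}{99}

\bibitem{Agr} A.~A. Agrachev, \emph{Any sub-Riemannian metric has points of smoothness}, Dokl. Math. \textbf{79} (2009), 45--47; updated version at arXiv:0808.4059.

\bibitem{ABR} A.~Agrachev, D.~Barilari, and L.~Rizzi, \emph{Curvature: a variational approach}, Mem. Amer. Math. Soc. \textbf{256} (2018), no.~1225.

\bibitem{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{Chr} M.~Christ, \emph{$L^p$ bounds for spectral multipliers on nilpotent groups}, Trans. Amer. Math. Soc. \textbf{328} (1991), 73--81.

\bibitem{Ham} U.~Hamenst\"adt, \emph{Some regularity theorems for Carnot--Carath\'eodory metrics}, J. Differential Geom. \textbf{32} (1990), 819--850.

\bibitem{HY} Z.~Han and Z.~Yang, \emph{A sharp spectral multiplier theorem on the Engel group}, preprint (2026), arXiv:2610.08976.

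\bibitem{HN} P.~Hartman and L.~Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{Heb} W.~Hebisch, \emph{Multiplier theorem on generalized Heisenberg groups}, Colloq. Math. \textbf{65} (1993), 231--239.

\bibitem{Hor} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{KST} C.~E. Kenig, R.~J. Stanton, and P.~A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. \textbf{46} (1982), 28--44.

\bibitem{Kre} A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{Lax} P.~D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{Mar} A.~Martini, \emph{Joint functional calculi and a sharp multiplier theorem for the Kohn Laplacian on spheres}, Math. Z. \textbf{286} (2017), 1539--1574.

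\bibitem{MM} A.~Martini and D.~M\"uller, \emph{Spectral multipliers on $2$-step groups: topological versus homogeneous dimension}, Geom. Funct. Anal. \textbf{26} (2016), 680--702.

\bibitem{MMN} A.~Martini, D.~M\"uller, and S.~Nicolussi Golo, \emph{Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type}, J. Eur. Math. Soc. \textbf{25} (2023), 785--843; arXiv:1812.02671. We follow the formulation of the December 2018 preprint.

\bibitem{MaMe} G.~Mauceri and S.~Meda, \emph{Vector-valued multipliers on stratified groups}, Rev. Mat. Iberoamericana \textbf{6} (1990), 141--154.

\bibitem{Miy} A.~Miyachi, \emph{On some estimates for the wave equation in $L^p$ and $H^p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 331--354.

\bibitem{MuSe} D.~M\"uller and A.~Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE \textbf{8} (2015), 1051--1100.

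\bibitem{MuSt} D.~M\"uller and E.~M. Stein, \emph{On spectral multipliers for Heisenberg and related groups}, J. Math. Pures Appl. (9) \textbf{73} (1994), 413--440.

\bibitem{Per} J.~C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. \textbf{36} (1980), 114--145.

\end{thebibliography}

\end{document}
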